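\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BM}{\mathrm{BM}}

\title{Sharp connectivity thresholds for skeleta of\\ balanced polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many cells must be removed to disconnect a skeleton of a uniquely balanced polyhedral complex. The answer covers every skeleton, connectivity through every codimension, and the simultaneous deletion of closed and open cells. It is sharp for all values of the parameters and contains Lee's higher connectivity theorem as an extreme case. For an arbitrary balanced complex, with weights of either sign, the same deletions leave at most as many components as there are independent top cycles. The connectivity bound also holds for tropicalizations of irreducible varieties. For polytopes, it gives the exact minimum connectivity of Sallee's graphs of $r$-faces joined through $s$-faces, extending Athanasiadis's theorem for $s=r+1$.
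\end{abstract}
\maketitle

\section{Introduction}

A pointed rational polyhedral structure on the tropicalization of an irreducible $d$-dimensional variety remains connected through codimension one when $d-1$ closed facets are removed \cite{MY,GHM}. Lee \cite{Lee} recently obtained this conclusion from a polyhedral hypothesis. He proved that if a pointed complex is \emph{uniquely balanced}, meaning that its space $\ker\partial_d$ of top cycles is spanned by a positive cycle, then its $k$-skeleton remains connected through codimension one when $k-1$ closed $k$-cells are removed. For normal fans of polytopes, this is a theorem of Hathcock and Yu \cite{HY}.

The number $k-1$ does not reflect the dimension of the complex, and for normal fans more is known. By a theorem of Athanasiadis \cite{Ath}, when $k\geq3$ one must remove $k(d-k+1)$ \emph{open} $k$-cones to disconnect the $k$-skeleton through codimension one. For connectivity through higher codimension, Sallee \cite{Sal} gave upper and lower bounds (see \cite[Remark 1.2]{Ath}). We give a single sharp bound for all of these problems.

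Let $\Delta$ be a pure $d$-dimensional complex and $D$ a union of closed cells. A cell \emph{survives} if it is not contained in $D$. Let $G_{k,t}(\Delta,D)$ be the graph on the surviving $k$-cells in which two cells are adjacent if they share a surviving face of dimension at least $k-t$. Removing a set $S$ of open $k$-cells amounts to deleting those vertices. For $p,q,t\geq1$, put
\[
P(p,q)=\binom{p+q-1}{q},\qquad N_t(p,q)=\sum_{i=1}^t\binom pi\binom qi,\qquad \mu_t=\min\{P,N_t\}.
\]
We call $\Delta$ \emph{balanced} if it has a top cycle with no zero coefficient. No sign condition is imposed.

\begin{thm}\label{thm:main}
Let $\Delta$ be a finite pure pointed balanced real polyhedral complex of dimension $d$, and let $0\leq a<k\leq d$ and $t\geq1$. Let $D$ be a union of at most $a$ closed cells of any dimensions, and let $S$ be a set of $k$-cells with
\[|S|<\mu_t(k-a,\,d-k+1).\]
Then $G_{k,t}(\Delta,D)-S$ has at most $\dim\ker\partial_d$ components. In particular, it is connected if $\Delta$ is uniquely balanced. For every choice of $d,k,a,t$, there is a uniquely balanced example with $|S|=\mu_t(k-a,d-k+1)$ in which the graph is disconnected.
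\end{thm}

The connectivity statement of \cite[Theorem 1]{Lee} is the case $t=1$, $a=k-1$, $S=\emptyset$, with $D$ a union of $k$-cells. More generally, for $t=1$ the threshold is
\[
\mu_1(k-a,d-k+1)=\begin{cases}1&\text{if }a=k-1,\\ d-k+2&\text{if }a=k-2,\\ (k-a)(d-k+1)&\text{if }a\leq k-3.\end{cases}
\]
Thus, when $a=0$ and $k$ is near $d/2$, about $d^2/4$ open cells may be removed, where Lee's theorem allows about $d/2$. The gain lies in the range $k<d$. For $k=d$ Lee's bound is already optimal, and we only observe that his argument allows signed cycles and deleted cells of any dimension.

Below the top dimension, uniqueness of the cycle can be replaced by a much weaker condition.

\begin{thm}\label{thm:lower}
In the setting of Theorem \ref{thm:main}, suppose that $k<d$. Then $G_{k,t}(\Delta,D)-S$ has at most as many components as $G_{d,d-k}(\Delta,D)$. In particular, if $\Delta$ is connected through codimension one, then $G_{k,t}(\Delta,\emptyset)$ remains connected after deleting fewer than $\mu_t(k,d-k+1)$ vertices.
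\end{thm}

Applying Theorem \ref{thm:main} to normal fans determines the quantity estimated by Sallee.

\begin{cor}\label{cor:polytope}
Let $0\leq r<s\leq d-1$. Join two $r$-faces of a $d$-polytope if they lie in a common $s$-face. The minimum vertex connectivity of this graph, over all $d$-polytopes, is
\[\min\left\{\binom d{r+1},\ \sum_{i=1}^{s-r}\binom{d-r}i\binom{r+1}i\right\}.\]
\end{cor}

The case $(r,s)=(0,1)$ is Balinski's theorem \cite{Bal}, and the case $s=r+1$ is \cite[Theorem 1.1]{Ath}. We know of no earlier determination for general $r$ and $s$.

Lee's proof descends from one skeleton to the next. Ours fixes $k$ and splits a separating set along a facet $Q$. Passing to the boundary of $Q$ lowers $d$ by one, and passing to the complement of $Q$ raises $a$ by one. Closed deletions therefore enter the induction even if one only wants the case $a=0$. When this splitting is unavailable, we compare the faces of a facet with those of a simplex. Three ingredients come from earlier work: the filling argument of \cite{Lee}, whose analogue for simple cycles in simplicial and cell complexes is due to Newman and Rabinovich \cite{NR}; Gr\"unbaum's refinement construction \cite{Gru}; and the method of atoms of Mader and Watkins \cite{Mad,Wat}.

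Section \ref{sec:cycles} recalls the filling argument and introduces the circuits on which we induct. Section \ref{sec:frames} sets up the comparison with a simplex. Section \ref{sec:skeleta} proves the connectivity bounds, and Section \ref{sec:appl} applies them to tropical varieties and polytopes. Section \ref{sec:sharp} contains the examples proving sharpness.

\section{Balanced cycles and circuits}\label{sec:cycles}

Throughout, $\Delta$ is a finite pure polyhedral complex of dimension $d\geq1$ in a finite-dimensional real vector space $V$. Its cells are nonempty and \emph{pointed}, that is, they contain no line. Pointedness costs nothing for uniquely balanced complexes: their cells have a common lineality space, and the quotient by it is uniquely balanced with the same face poset \cite[Theorem 1 and Lemma 3]{Lee}. Cells of dimension $d$ and $d-1$ are \emph{facets} and \emph{ridges}. We write $[m]=\{1,\dots,m\}$.

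Orient the cells. For a real vector space $A$, we use cellular Borel-Moore chains with coefficients in $A$. These are formal sums of cells, bounded or not, with the usual signed boundary $\partial$. Let $T_\sigma$ be the linear space parallel to $\sigma$. A \emph{top cycle} is a $d$-chain $z=\sum z_\sigma[\sigma]$ with coefficients in $\bigwedge^dV$ such that $\partial z=0$ and $z_\sigma\in\bigwedge^dT_\sigma$ for each facet $\sigma$. The top cycles form the space $\ker\partial_d$. A top cycle is \emph{positive} if each $z_\sigma$ is nonzero and agrees with the orientation of $\sigma$. For rational complexes, the equation $\partial z=0$ is the tropical balancing condition.

The letter $D$ denotes a union of at most $a$ cells. A cell contained in $D$ lies in one of these cells, and a cell containing a surviving cell survives.

\begin{lem}\label{lem:survive}
A surviving cell $\sigma$ has a surviving face of dimension $j$ whenever $a\leq j\leq\dim\sigma$.
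\end{lem}
\begin{proof}
Being pointed, $\sigma$ has at least $\dim\sigma$ faces of codimension one. A cell not containing $\sigma$ contains at most one of them. Hence one survives if $\dim\sigma>a$, and we iterate.
\end{proof}

The next two statements are \cite[Lemma 5]{Lee} and a slight extension of \cite[Proposition 7]{Lee}. We include Lee's arguments in the form we need.

\begin{lem}\label{lem:vanish}
If $D$ is a union of at most $j$ cells, then $H_j^{\BM}(D;A)=0$.
\end{lem}
\begin{proof}
This is clear for $D=\emptyset$. A bounded cell has no homology in positive degrees. Cutting an unbounded cell by a distant hyperplane identifies its chain complex with that of a polytope relative to one of its faces, which is acyclic. For two or more cells, write $D=D'\cup\sigma$, where $D'$ uses one cell fewer. In the exact sequence
\[H_j^{\BM}(D';A)\oplus H_j^{\BM}(\sigma;A)\to H_j^{\BM}(D;A)\to H_{j-1}^{\BM}(D'\cap\sigma;A),\]
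the outer terms vanish by induction on the number of cells.
\end{proof}

\begin{prop}\label{prop:top}
If $\Delta$ is balanced and $a\leq d-1$, then $G_{d,1}(\Delta,D)$ has at most $\dim\ker\partial_d$ components.
\end{prop}
\begin{proof}
Take a top cycle with no zero coefficient, and let $z_\cC$ be its restriction to a component $\cC$. The cycle $\partial z_\cC$ is supported in $D$. By Lemma \ref{lem:vanish}, it equals $\partial y$ for a $d$-chain $y$ in $D$ with coefficients in $\bigwedge^dV$.

Let $\sigma\subseteq D$ be a facet, and choose $d$ of its ridges with linearly independent normals. At most $d-2$ other facets lie in $D$, so two of these ridges, $\tau_1$ and $\tau_2$, lie in none of them. Comparing coefficients at $\tau_i$ expresses $y_\sigma$ as a sum of elements of the lines $\bigwedge^dT_{\sigma'}$ with $\sigma'\supset\tau_i$. Hence $y_\sigma\wedge v=0$ for all $v\in T_{\tau_1}+T_{\tau_2}=T_\sigma$, which means that $y_\sigma\in\bigwedge^dT_\sigma$.

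Thus $z_\cC-y$ is a top cycle whose support among the surviving facets is $\cC$. The cycles obtained from the different components are linearly independent.
\end{proof}

For the induction, we need a class of objects that is stable under deleting a facet and under passing to its boundary. We use ordinary real coefficients for this.

\begin{defi}
A \emph{$D$-cycle} is a real $d$-chain on the surviving facets whose boundary is supported in $D$. A \emph{$D$-circuit} is a set $Z$ of facets that is inclusion-minimal among the supports of nonzero $D$-cycles. The \emph{cells of $Z$} are the surviving faces of its members.
\end{defi}

\begin{lem}\label{lem:circuit}
If $\Delta$ is balanced, then every surviving facet belongs to a $D$-circuit. For any $\Delta$, a $D$-circuit $Z$ has the following properties.
\begin{enumerate}
\item Each ridge of $Z$ lies in at least two members of $Z$, and $Z$ induces a connected subgraph of $G_{d,1}(\Delta,D)$.
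\item If $a\leq d-2$ and $Q\in Z$, then $Z\setminus\{Q\}$ is a $(D\cup Q)$-circuit.
\item If $a\leq d-2$ and $Q\in Z$, then the surviving ridges in $Q$ form a $(D\cap Q)$-circuit of the boundary complex of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma$ be a surviving facet and $z$ a top cycle with $z_\sigma\neq0$. Apply to the coefficients a linear functional that is nonzero on $z_\sigma$, and discard the facets in $D$. This gives a $D$-cycle $x$ with $x_\sigma\neq0$. Choose such an $x$ of minimal support. A nonzero $D$-cycle $y$ whose support is strictly contained in that of $x$ would have $y_\sigma=0$, and a suitable $x-\lambda y$ would then contradict minimality. So the support of $x$ is a $D$-circuit.

Now let $x$ be a $D$-cycle with support $Z$. Since $\partial x$ vanishes at surviving ridges, none of them lies in exactly one member of $Z$. The restriction of $x$ to a component of $Z$ is again a $D$-cycle. This proves (1).

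For (2), the set $Z\setminus\{Q\}$ is nonempty by (1) and Lemma \ref{lem:survive}, and the restriction of $x$ to it is a $(D\cup Q)$-cycle. Let $y$ be any nonzero $(D\cup Q)$-cycle supported in it. As $a+1\leq d-1$, Lemma \ref{lem:vanish} gives a chain $w$ in $D\cup Q$ with $\partial w=\partial y$. Then $y-w_Q[Q]$ is a nonzero $D$-cycle supported in $Z$. Its support is therefore $Z$, and that of $y$ is $Z\setminus\{Q\}$.

For (3), the restriction of $\partial[Q]$ to the surviving ridges is a $(D\cap Q)$-cycle with the stated support. Let $y$ be any $(D\cap Q)$-cycle of the boundary complex. Since $D\cap Q$ is a union of at most $d-2$ cells, $\partial y=\partial w$ for a chain $w$ in $D\cap Q$. Since $H_{d-1}^{\BM}(Q;\RR)=0$, the cycle $y-w$ is a multiple of $\partial[Q]$. Hence $y$ is zero or involves every surviving ridge in $Q$.
\end{proof}

\section{Comparing a cell with a simplex}\label{sec:frames}

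For cells $\alpha\subseteq Q$, the interval $[\alpha,Q]$ of faces between them is the face lattice of a polytope. We model it on a Boolean lattice, following Gr\"unbaum's theorem that the boundary of a polytope refines the boundary of a simplex \cite{Gru}.

\begin{defi}
Let $m=\dim Q-\dim\alpha$. A \emph{frame} of $[\alpha,Q]$ assigns to each $X\subseteq[m]$ a nonempty set $\Phi(X)\subseteq[\alpha,Q]$ of faces of dimension $\dim\alpha+|X|$, subject to the following conditions.
\begin{enumerate}
\item[(F1)] The sets $\Phi(X)$ are pairwise disjoint.
\item[(F2)] If $Y\subseteq X$, every member of $\Phi(Y)$ lies in a member of $\Phi(X)$.
\item[(F3)] Any two members of $\Phi(X)$ are joined by a sequence in $\Phi(X)$ whose consecutive terms share a codimension-one face containing $\alpha$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:frame}
Let $R\in[\alpha,Q]$ and $r=\dim R-\dim\alpha$. There is a frame with $\Phi([r])=\{R\}$.
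\end{lem}
\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Choose $v\in[\alpha,Q]$ of dimension $\dim\alpha+1$, with $v\subseteq R$ if $r\geq1$. Take a frame $\Psi$ of $[v,Q]$ indexed by the subsets of $\{2,\dots,m\}$, with $\Psi(\{2,\dots,r\})=\{R\}$ if $r\geq1$.

For $G\in[v,Q]$, let $\cF(G)$ be the set of codimension-one faces of $G$ that contain $\alpha$ but not $v$. We record three facts.

First, $\cF(G)$ is nonempty and connected in the sense of (F3). Indeed, $\cF(v)=\{\alpha\}$. For $G\neq v$, polarity identifies $\cF(G)$ with the set of vertices of a polytope outside one of its facets. These vertices induce a connected graph, because each has an increasing edge path to the face farthest from the hyperplane of that facet.

Second, $H\in\cF(G)$ determines $G$ as the smallest face containing $H$ and $v$.

Third, if $G'\in[v,G]$ has codimension one in $G$, then each $H'\in\cF(G')$ lies in a member of $\cF(G)$. Indeed, exactly one face $H\neq G'$ lies strictly between $H'$ and $G$, and $H\cap G'=H'$ shows that $v\not\subseteq H$.

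For $X\subseteq\{2,\dots,m\}$, define
\[\Phi(X\cup\{1\})=\Psi(X),\qquad\Phi(X)=\bigcup_{G\in\Psi(X)}\cF(G).\]
The second fact gives (F1). The third gives (F2), on adding one index at a time. For (F3), suppose that $G_1,G_2\in\Psi(X)$ share a codimension-one face $G'\supseteq v$. Any $H'\in\cF(G')$ lies in a member of $\cF(G_1)$ and in a member of $\cF(G_2)$, so it links these two connected sets. Finally, $\Phi([r])=\{R\}$ by construction.
\end{proof}

In a circuit, one can also step out of any facet.

\begin{lem}\label{lem:lift}
Let $Z$ be a $D$-circuit.
\begin{enumerate}
\item If $\beta$ is a surviving proper face of $Q\in Z$, then $Z$ has a cell $\beta^+$ with $\dim\beta^+=\dim\beta+1$ and $\beta^+\cap Q=\beta$.
\item If $\gamma\subset\sigma$ are cells of $Z$ of dimensions $k-i$ and $k$, with $i\geq1$, then at least $\binom{d-k+1}{i}$ of the $k$-cells of $Z$ meet $\sigma$ exactly in $\gamma$.
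\end{enumerate}
\end{lem}
\begin{proof}
A polytope has a vertex outside any proper face. Hence, for cells $\beta\subseteq F\subsetneq G$, some face of $G$ of dimension $\dim\beta+1$ meets $F$ exactly in $\beta$. For (1), apply this with $F$ a ridge in $Q$ containing $\beta$, and $G$ a second member of $Z$ containing $F$.

For (2), put $q=d-k+1$. Choose a complete flag $\sigma=F_0\subset\dots\subset F_{q-1}$ with $F_{q-1}\in Z$, and let $F_q$ be the union of the members of $Z$. Given an $i$-subset $L\subseteq[q]$, define cells $\gamma_l\subseteq F_l$ starting from $\gamma_0=\gamma$. If $l\notin L$, put $\gamma_l=\gamma_{l-1}$. If $l\in L$, choose $\gamma_l$ of one higher dimension with $\gamma_l\cap F_{l-1}=\gamma_{l-1}$, using (1) when $l=q$. Then $\gamma_q$ is a $k$-cell of $Z$ with $\gamma_q\cap F_l=\gamma_l$ for all $l$. It meets $\sigma$ in $\gamma$ and determines $L$.
\end{proof}

The model graph is $J_t(p,q)$, whose vertices are the $p$-subsets of $[p+q]$, two being adjacent if they share at least $p-t$ elements. It is regular of degree $N_t(p,q)$. For a set $\cA$ of vertices, let $\Gamma(\cA)$ be the set of vertices outside $\cA$ with a neighbor in $\cA$. The following lemma amounts to a known bound for cross-intersecting families (see \cite{WZ}). We prove it using atoms \cite{Mad,Wat}.

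\begin{lem}\label{lem:johnson}
If $\cA$ is nonempty and $\cA\cup\Gamma(\cA)$ omits a vertex of $J_t(p,q)$, then $|\Gamma(\cA)|\geq N_t(p,q)$.
\end{lem}
\begin{proof}
Call such sets admissible. If one exists, the graph is not complete, so $t<p$. Let $\kappa$ be the least value of $|\Gamma(\cA)|$ on admissible sets, and let $\cA$ be a smallest admissible set attaining it. By minimality, $\cA$ induces a connected subgraph. The complement of $\cA\cup\Gamma(\cA)$ also attains $\kappa$, so
\begin{equation}\label{eq:atom}
\binom{p+q}p\geq2|\cA|+\kappa.
\end{equation}

Let $\cB$ be the image of $\cA$ under a permutation of $[p+q]$, and suppose that $\cA\cap\cB\neq\emptyset$. We have $|\Gamma(\cA\cup\cB)|\geq\kappa$, by definition if $\cA\cup\cB$ is admissible and by \eqref{eq:atom} otherwise. The submodular inequality
\[|\Gamma(\cA\cap\cB)|+|\Gamma(\cA\cup\cB)|\leq|\Gamma(\cA)|+|\Gamma(\cB)|\]
now gives $|\Gamma(\cA\cap\cB)|\leq\kappa$. Hence $\cB=\cA$. In particular, every permutation preserving a member of $\cA$ preserves $\cA$.

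If $|\cA|\geq2$, choose adjacent $X,Y\in\cA$. They intersect because $t<p$. The stabilizer of $Y$ contains a transposition exchanging an element of $X\cap Y$ with one of $Y\setminus X$. Together with the stabilizer of $X$, it generates the symmetric group. Then $\cA$ contains every vertex, a contradiction. So $\cA$ is a single vertex and $\kappa=N_t(p,q)$.
\end{proof}

\section{Separating a skeleton}\label{sec:skeleta}

Fix $t\geq1$. Let $0\leq a<k\leq d$, and put
\[p=k-a,\qquad q=d-k+1,\qquad m=d-a=p+q-1.\]
A \emph{separation of type $(p,q)$} of a $D$-circuit $Z$ is a coloring of its $k$-cells by red, blue and gray such that red and blue both occur, and no red cell is adjacent to a blue cell in $G_{k,t}(\Delta,D)$. We shall bound the number of gray cells from below.

Say that a cell is \emph{inside} $Q\in Z$ if it is a face of $Q$, and \emph{outside} $Q$ otherwise. Lemma \ref{lem:circuit} allows two restrictions.
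\begin{enumerate}
\item[(In)] If red and blue both occur inside $Q$, then $k<d$, so $q\geq2$ and $a\leq d-2$. The cells inside $Q$ carry a separation of type $(p,q-1)$ of a circuit in the boundary complex of $Q$.
\item[(Out)] If $p\geq2$, then $a\leq d-2$. If also red and blue both occur outside $Q$, then the cells outside $Q$ carry a separation of type $(p-1,q)$ of the $(D\cup Q)$-circuit $Z\setminus\{Q\}$.
\end{enumerate}
The next two lemmas treat the situations in which a color needed for a restriction is missing.

\begin{lem}\label{lem:small}
Suppose that all red cells, or all blue cells, lie inside some $Q\in Z$. Then there are at least $N_t(p,q)$ gray cells in total, or at least $P(p,q)$ gray cells outside $Q$.
\end{lem}
\begin{proof}
We may assume that the color is red. Choose a red cell $R$, a surviving $a$-face $\alpha$ of $R$, and a frame of $[\alpha,Q]$ with $\Phi([p])=\{R\}$. All faces in this interval survive. Let $\cA$ be the set of $p$-subsets $X\subseteq[m]$ for which every member of $\Phi(X)$ is red. It is a nonempty set of vertices of $J_t(p,q)$, whose ground set is $[m+1]$.

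We assign a gray cell to each $Y\in\Gamma(\cA)$. Choose a neighbor $X\in\cA$ of $Y$ and a face $\gamma\in\Phi(X\cap Y)$. Then $\dim\gamma\geq k-t$, and $\gamma$ lies in a red cell by (F2). So no blue cell contains $\gamma$. Again by (F2), choose $\beta\in\Phi(Y\cap[m])$ containing $\gamma$.

If $m+1\notin Y$, then $\Phi(Y)$ contains the cell $\beta$, which is not blue. It also contains a cell that is not red, since $Y\notin\cA$. By (F3), it contains a gray cell, which we assign to $Y$.

If $m+1\in Y$, then $\dim\beta=k-1$, and we assign to $Y$ the cell $\beta^+$ of Lemma \ref{lem:lift}(1). It lies outside $Q$ and contains $\gamma$, so it is gray.

The assignment is injective by (F1) and the equality $\beta^+\cap Q=\beta$. If $\cA\cup\Gamma(\cA)$ omits a vertex, Lemma \ref{lem:johnson} gives the first alternative. Otherwise, $\Gamma(\cA)$ contains all $\binom m{p-1}=P(p,q)$ vertices that contain $m+1$, which gives the second.
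\end{proof}

\begin{lem}\label{lem:apart}
If no member of $Z$ contains both a red and a blue cell, then there are at least $N_t(p,q)$ gray cells.
\end{lem}
\begin{proof}
With the convention $N_t(0,q)=0$, put
\[I=N_t(p,q)-N_t(p-1,q)=\sum_{i=1}^t\binom{p-1}{i-1}\binom qi.\]
This counts the $p$-subsets $X\subseteq[m]$ with $|X\cap[p-1]|\geq p-t$. We first find a member $Q_0$ of $Z$ containing at least $I$ gray cells.

Some members of $Z$ contain a blue cell and some do not. By Lemma \ref{lem:circuit}(1), there are $Q,Q'\in Z$ sharing a surviving ridge $\rho$ such that $Q'$ contains a blue cell and $Q$ does not. In particular, $Q'$ contains no red cell.

Suppose that some surviving $(k-1)$-face $\tau$ of $\rho$ lies in a blue cell. Choose a surviving $a$-face $\alpha$ of $\tau$ and a frame of $[\alpha,Q]$ with $\Phi([p-1])=\{\tau\}$. For each of the $I$ sets $X$ above, a member of $\Phi(X\cap[p-1])$ has dimension at least $k-t$, and lies both in $\tau$ and in a member of $\Phi(X)$. The latter cell is therefore not red. Being inside $Q$, it is gray. We take $Q_0=Q$.

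Otherwise, choose a surviving $a$-face $\alpha$ of $\rho$ and a frame of $[\alpha,Q']$ with $\Phi([m-1])=\{\rho\}$. Every $p$-subset $X\subseteq[m]$ contains a $(p-1)$-subset of $[m-1]$. By (F2), some member of $\Phi(X)$ contains a surviving $(k-1)$-face of $\rho$. This cell is not blue, and being inside $Q'$, it is gray. Since $\binom mp\geq I$, we take $Q_0=Q'$.

We finish by induction on $p$. For $p=1$ we have $I=N_t(1,q)$ and are done. For $p\geq2$, it suffices to find $N_t(p-1,q)$ gray cells outside $Q_0$. If red and blue both occur outside $Q_0$, the restriction (Out) still satisfies the hypothesis of the lemma, and induction supplies these cells. If not, Lemma \ref{lem:small} applies to $Q_0$. Its first alternative is the desired conclusion. Its second also suffices, because
\[P(p,q)=\sum_{i\geq0}\binom{p-1}i\binom qi\geq N_t(p-1,q).\qedhere\]
\end{proof}

When both restrictions are available, we add the two bounds. This requires a numerical inequality.

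\begin{lem}\label{lem:pascal}
For $p,q\geq2$, we have $\mu_t(p,q)\leq\mu_t(p-1,q)+\mu_t(p,q-1)$.
\end{lem}
\begin{proof}
Let $E,E',E''$ be the values of $P-N_t$ at $(p,q)$, $(p-1,q)$ and $(p,q-1)$. Since $P(p,q)=P(p-1,q)+P(p,q-1)$, we must show that
\begin{equation}\label{eq:excess}
\max(E,0)\geq\max(E',0)+\max(E'',0).
\end{equation}
Vandermonde's identity $P(p,q)=\sum_{i\geq1}\binom pi\binom{q-1}{i-1}$ gives
\[E=\sum_{i>t}\binom pi\binom{q-1}{i-1}-\sum_{i=1}^t\binom pi\binom{q-1}i,\]
and similarly for $E'$ and $E''$. Every lower index in the first sum is at least $t$, and every lower index in the second is at most $t$. From $\binom{n-1}j=(1-\frac jn)\binom nj$ we therefore obtain
\[E'\leq\Bigl(1-\frac tp\Bigr)E,\qquad E''\leq\Bigl(1-\frac t{q-1}\Bigr)E.\]
If $E'>0$, then its first sum is nonzero, so $t<p-1$ and hence $E\geq E'$. Likewise, $E''>0$ implies $t<q-1$ and $E\geq E''$. This proves \eqref{eq:excess} unless both are positive. In that case,
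\begin{align*}
E-E'-E''&=\sum_{i=1}^t\binom pi\binom qi\Bigl(1-\frac ip-\frac iq\Bigr)\\
&=\sum_{i=1}^t\left[\binom{p-1}i\binom{q-1}i-\binom{p-1}{i-1}\binom{q-1}{i-1}\right]\\
&=\binom{p-1}t\binom{q-1}t-1\geq0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:circuit}
Every separation of type $(p,q)$ has at least $\mu_t(p,q)$ gray cells.
\end{prop}
\begin{proof}
We induct on $p+q$, over all complexes and circuits. By Lemma \ref{lem:apart}, we may assume that some $Q\in Z$ contains both a red and a blue cell. In particular, $q\geq2$. By (In), at least $\mu_t(p,q-1)$ gray cells lie inside $Q$. This settles $p=1$, since $\mu_t(1,q-1)=\mu_t(1,q)=1$.

Let $p\geq2$. If red or blue does not occur outside $Q$, apply Lemma \ref{lem:small}. Otherwise, (Out) gives at least $\mu_t(p-1,q)$ gray cells outside $Q$, and Lemma \ref{lem:pascal} completes the induction.
\end{proof}

It remains to join the circuits covering a balanced complex.

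\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $Z$ and $Z'$ be $D$-circuits, possibly equal, with a common $k$-cell $\sigma$, which may belong to $S$. We claim that some $k$-cell of $Z$ and some $k$-cell of $Z'$, neither in $S$, are equal or adjacent.

Suppose not, and let $\gamma$ be a surviving face of $\sigma$ of codimension $i$, where $1\leq i\leq t$. In at least one of the two circuits, all $k$-cells containing $\gamma$ belong to $S$. By Lemma \ref{lem:lift}(2), at least $\binom qi$ members of $S$ meet $\sigma$ exactly in $\gamma$. A frame of $[\alpha,\sigma]$, with $\alpha$ a surviving $a$-face, provides at least $\binom pi$ choices of $\gamma$. Hence $|S|\geq N_t(p,q)$, a contradiction.

Taking $Z=Z'$ and using Lemma \ref{lem:survive}, we see that every $D$-circuit $Z$ has a $k$-cell not in $S$. All such cells lie in one component $\cC(Z)$ of $G_{k,t}(\Delta,D)-S$. Otherwise we could color those in one component red, the others blue, and the cells in $S$ gray, contradicting Proposition \ref{prop:circuit}.

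For each surviving facet $Q$, choose a $D$-circuit $Z_Q$ containing it. If $Q$ and $Q'$ are adjacent in $G_{d,d-k}(\Delta,D)$, they share a surviving $k$-face by Lemma \ref{lem:survive}, so $\cC(Z_Q)=\cC(Z_{Q'})$ by the claim. Thus $Q\mapsto\cC(Z_Q)$ is constant on the components of $G_{d,d-k}(\Delta,D)$. It reaches every component of $G_{k,t}(\Delta,D)-S$, because each surviving $k$-cell lies in a surviving facet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k<d$, the graph $G_{d,1}(\Delta,D)$ is a spanning subgraph of $G_{d,d-k}(\Delta,D)$. The bound follows from Theorem \ref{thm:lower} and Proposition \ref{prop:top}.

For $k=d$, we have $|S|<\mu_t(d-a,1)=d-a$. Adding the members of $S$ to $D$ gives a union $D'$ of at most $d-1$ cells. The graph $G_{d,1}(\Delta,D')$ is a spanning subgraph of $G_{d,t}(\Delta,D)-S$, and Proposition \ref{prop:top} applies again.

Sharpness is shown in Examples \ref{ex:product} and \ref{ex:simplex} below.
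\end{proof}

\section{Tropical varieties and polytopes}\label{sec:appl}

Pointed polyhedral structures on tropical linear spaces, including Bergman fans, are uniquely balanced \cite[Lemmas 3 and 17]{Lee}, so Theorem \ref{thm:main} applies to them directly. The tropicalization of an irreducible variety can have several independent top cycles. To cover it, we characterize the balanced complexes for which all our graphs are connected. In our notation, $\Delta$ is \emph{$d$-connected through codimension one} if $G_{d,1}(\Delta,D)$ is connected for every union $D$ of at most $d-1$ facets.

\begin{cor}\label{cor:iff}
Let $\Delta$ be balanced. The graph $G_{k,t}(\Delta,D)-S$ is connected for all $k,t,a,D,S$ as in Theorem \ref{thm:main} if and only if $\Delta$ is $d$-connected through codimension one.
\end{cor}
\begin{proof}
Necessity is the case $k=d$, $t=1$, $a=d-1$. For sufficiency, the proof of Theorem \ref{thm:main} reduces us to showing that $G_{d,1}(\Delta,D)$ is connected when $D=\bigcup D_j$ is a union of at most $d-1$ arbitrary cells.

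Choose facets $Q_j\supseteq D_j$. By hypothesis, the facets other than the $Q_j$ lie in one component. Suppose that $Q$ is one of the $Q_j$ and survives. Put $E_j=D_j$ if $Q_j=Q$, and $E_j=Q_j$ otherwise. No $E_j$ contains $Q$, so Lemma \ref{lem:survive} gives a ridge in $Q$ that lies in no $E_j$. This ridge survives. By balancing it lies in a second facet, which cannot be one of the $Q_j$. Hence $Q$ belongs to the same component.
\end{proof}

\begin{cor}
Let $X$ be an irreducible $d$-dimensional subvariety of a torus over an algebraically closed valued field, and let $\Delta$ be a pointed rational polyhedral complex with support $\mathrm{Trop}(X)$. Then $G_{k,t}(\Delta,D)-S$ is connected for all $k,t,a,D,S$ as in Theorem \ref{thm:main}.
\end{cor}
\begin{proof}
The complex $\Delta$ is pure and balanced by the structure theorem \cite[Theorem 3.3.5]{MS} and the invariance of positive top cycles under subdivision \cite[Lemma 3]{Lee}. It is $d$-connected through codimension one by \cite[Theorem 1]{MY} and \cite[Theorem 5.1]{GHM}. Apply Corollary \ref{cor:iff}.
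\end{proof}

A pointed complex with support $\RR^d$ is uniquely balanced. Indeed, once its facets are oriented coherently, the cycle equations say that adjacent facets have equal coefficients. This applies in particular to normal fans.

\begin{proof}[Proof of Corollary \ref{cor:polytope}]
Let $\Delta$ be the normal fan of a $d$-polytope in $\RR^d$. Two $r$-faces lie in a common $s$-face exactly when their normal cones meet in dimension at least $d-s$. So the graph is $G_{d-r,s-r}(\Delta,\emptyset)$, and the stated minimum is $\mu_{s-r}(d-r,r+1)$. The graph has at least $\binom{d+1}{r+1}>\binom d{r+1}$ vertices, and Theorem \ref{thm:main} gives the lower bound.

For the $d$-simplex, the second term of the minimum is the degree of each vertex. For the first term, take a bipyramid over a $(d-1)$-simplex and delete the $\binom d{r+1}$ faces of dimension $r$ in its equator. Each remaining $r$-face contains an apex, and no proper face contains both apices. The remaining graph is disconnected.
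\end{proof}

\section{Extremal examples}\label{sec:sharp}

Each term in the definition of $\mu_t$ comes from a pointed subdivision of $\RR^d$, hence from a uniquely balanced complex. The two examples adapt the prism and the simplex used in \cite{Ath}. Let $\Sigma_n$ be the complete fan in $\RR^{n+1}/\RR\mathbf 1$ with cones $\sigma_X=\mathrm{cone}(e_i\mid i\in X)$ for $X\subsetneq[n+1]$. We keep the notation $p=k-a$ and $q=d-k+1$.

\begin{example}\label{ex:product}
Subdivide $\RR$ at $0$ and $1$, and let $\Delta$ be the product of this complex with $\Sigma_{d-1}$. Put
\[D=\bigcup_{i=1}^a\,[0,1]\times\sigma_{[d]\setminus\{i\}},\qquad S=\bigl\{[0,1]\times\sigma_X\ \big|\ [a]\subseteq X\subset[d],\ |X|=k-1\bigr\}.\]
Then $|S|=\binom{d-a}{k-1-a}=P(p,q)$. On every surviving $k$-cell not in $S$, the first coordinate is either everywhere at most $0$ or everywhere at least $1$. Both kinds of cells occur, and cells of different kinds are disjoint. Hence $G_{k,t}(\Delta,D)-S$ is disconnected for every $t$. This proves sharpness when $P(p,q)\leq N_t(p,q)$.
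\end{example}

\begin{example}\label{ex:simplex}
Suppose that $N_t(p,q)<P(p,q)$. Let $\Delta=\Sigma_d$ and $D=\bigcup_{i=1}^a\sigma_{[d+1]\setminus\{i\}}$. The cone $\sigma_X$ survives exactly when $[a]\subseteq X$, so $G_{k,t}(\Delta,D)$ is isomorphic to $J_t(p,q)$. This graph has more than $P(p,q)\geq N_t(p,q)+1$ vertices. Deleting the $N_t(p,q)$ neighbors of one vertex therefore disconnects it, which proves sharpness in the remaining case.
\end{example}

\end{document}
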